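\documentclass[pra,aps,onecolumn,notitlepage,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm,times}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}

\begin{document}
\title{Convergent strong-coupling expansion and re-entrant pair transition
in the two-species Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To locate the transition between the Mott insulator and the paired (or
counterflow) phase of Bose-Bose mixtures on $d$-dimensional hypercubic
lattices, we extend the strong-coupling expansion of the two-species
Bose-Hubbard model from third to fifth order in the hoppings, in closed form
for general fillings and interactions. We prove that the full series
converges at small hopping in the thermodynamic limit, and that the sign of
one explicit quantity $\Gamma$ decides whether it describes the transition.
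For $\Gamma>0$ its sum is the exact phase boundary. For $\Gamma<0$ it is
preempted by a first-order transition between two Mott insulators. In
particular, when the interspecies attraction slightly exceeds half of the
intraspecies repulsion, the new terms allow us to prove the re-entrant
sequence paired fluid, Mott insulator, paired fluid in every dimension, and
to locate both transitions without extrapolation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Bose-Hubbard (BH) model describes the competition between tunneling and
onsite repulsion of lattice bosons~\cite{fisher}, and its Mott
insulator-superfluid transition is realized in optical
lattices~\cite{greiner02}. A standard way to find the Mott lobes is to expand
the energy of one added particle or hole in powers of the
hopping~\cite{freericks96}. For a single species, such series are known to
high orders~\cite{elstner99,wang18}.

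With two species, the defect that destroys the insulator can be a composite
object. Attraction binds one boson of each species and leads to a paired
superfluid, while repulsion binds a particle to a hole and leads to
counterflow~\cite{kuklov03,altman03,kuklov04}. Iskin calculated the energies
of the two-particle and two-hole defects through third order for arbitrary
$d$ and fillings~\cite{iskin10}. Together with a scaling extrapolation, they
predict a re-entrant transition, which had also been seen in one-dimensional
simulations~\cite{arguelles07} and in mean-field theory~\cite{trefzger09}.
Later studies of the paired phase include mean-field~\cite{iskin10mf}, Monte
Carlo~\cite{chen10} and quantum Gutzwiller~\cite{colussi22} calculations, and
effective dimer models~\cite{morera21}. To our knowledge, Ref.~\cite{iskin10}
still gives the highest order available for general fillings and dimensions.

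Three questions remain open there. First, odd orders vanish for pairs, so the
third-order boundary is only a parabola and cannot bend back. Second, the
series is not known to converge. Third, the one-defect energy gives the
boundary only if no state with many defects becomes favorable earlier, and
this is assumed. Rigorous perturbation theory controls the interior of the
lobes~\cite{yarotsky06,delvecchio23} and isolated quasiparticle
bands~\cite{yarotsky04}, but not the point where the gap closes. The closest
result on the boundary itself is that of Fern\'andez, Fr\"ohlich and
Ueltschi~\cite{fernandez06}, who located it to first order for one species
with at most two bosons per site.

In this paper, we answer these questions at small hopping, with no cutoff on
the occupations. We fix the notation in Sec.~\ref{sec:model}, and derive the
fifth-order energies in Sec.~\ref{sec:sce}. In Sec.~\ref{sec:exact} we prove
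convergence, determine when the series is the exact boundary, and show that
the phase between the lobes has a pairing gap. We apply these results to
re-entrance and to unequal hoppings in Sec.~\ref{sec:diagrams}, and conclude
in Sec.~\ref{sec:conclusions}.

\section{Two-species Bose-Hubbard Model}
\label{sec:model}

We work on a periodic hypercubic lattice with $M=L^d$ sites, $L$ even and
large, and coordination number $z=2d$. The Hamiltonian is
\begin{align}
H&=T+\sum_i\Big\{\sum_\sigma\Big[\frac{U_{\sigma\sigma}}{2}
\widehat n_{i,\sigma}(\widehat n_{i,\sigma}-1)-\mu_\sigma\widehat n_{i,\sigma}\Big]
+U_{\ua\da}\widehat n_{i,\ua}\widehat n_{i,\da}\Big\},
\label{eqn:H}\\
T&=\sum_{\langle ij\rangle}T_{ij},\qquad
T_{ij}=-\sum_\sigma t_\sigma(b_{i,\sigma}^\dagger b_{j,\sigma}+{\rm H.c.}),
\nonumber
\end{align}
where $\sigma=\ua,\da$, $U_{\sigma\sigma}>0$ and
$U_{\ua\ua}U_{\da\da}>U_{\ua\da}^2$. The hoppings are positive with a fixed
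ratio, and $t=\max_\sigma t_\sigma$ is the expansion parameter. We write $N_X$
for the number of bosons in a set $X$ of sites.

A pair boundary starts at $t=0$ from a point $\bm\mu^0=(\mu_\ua^0,\mu_\da^0)$
where the onsite energy has exactly two minimizers, $\bm n=(n_\ua,n_\da)$ and
$\bm n+\bm q$, with $q_\sigma=\pm1$. We fix any such point. For $U_{\ua\da}<0$
one has $\bm q=\pm(1,1)$, the two-particle and two-hole branches. For
$U_{\ua\da}>0$ one has $\bm q=\pm(1,-1)$, the counterflow branches. In all
cases we call the defect a pair, and set
$u=-q_\ua q_\da U_{\ua\da}=|U_{\ua\da}|$.

The two minimizers are called low states, and all other onsite states are
called high. After subtracting the atomic energy of the filling $\bm n$, we have
\begin{equation}
H=H_0+T-\bm\delta\cdot\bm Q,\qquad H_0=\sum_i h_i,
\label{eqn:H2}
\end{equation}
where $\bm\delta=\bm\mu-\bm\mu^0$, and $\bm Q=\sum_i(\widehat{\bm n}_i-\bm n)$
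is the conserved charge. Here $h_i=0$ on the low states, and
$h_i\ge g(1+N_i)$ on the high states for some $g>0$. The chemical potential of
a pair is $\xi=\bm q\cdot\bm\delta$.

Let $e(\bm\mu)$ be the thermodynamic limit of the ground-state energy per site
of Eq.~(\ref{eqn:H2}), minimized over all particle numbers. It is concave, and
the ground-state densities are $\bm n-\nabla e$, with every supergradient
allowed at a kink. The Mott lobe of a given filling is the set of $\bm\mu$
where that filling is a ground-state density. This definition makes no
assumption about the order of the transition.

\section{Strong-Coupling Expansion}
\label{sec:sce}

We first calculate the Rayleigh-Schr\"odinger series for the Mott energy per
site $e_0$, and for the extra energy $\varepsilon$ of one pair, both at
$\bm\delta=0$. The one-defect prediction for the boundary is then
$\xi=\varepsilon$.

\subsection{Ground-State Wave Functions}
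\label{sec:wf}

Let $p_i^\dagger=|\bm n+\bm q\rangle\langle\bm n|_i$ and
$\nu_i=p_i^\dagger p_i$. The zeroth-order wave functions are
\begin{equation}
\Psi^{\rm Mott}=\Omega\equiv\bigotimes_i|\bm n\rangle_i,\qquad
\Psi^{\rm def}=\sum_i p_i^\dagger\Omega .
\label{eqn:wf}
\end{equation}
Each is the only translation-invariant zero-energy state of its charge, so
nondegenerate perturbation theory applies. A hop changes the parity of the
number of bosons on one sublattice, whereas moving a pair does not. Therefore
all odd orders vanish.

To treat all branches together, we label an onsite state by the deviations
$k_\sigma=q_\sigma(\widehat n_\sigma-n_\sigma)$. We suppress the index
$\sigma$, and mark the other species by a bar. Thus $U=U_{\sigma\sigma}$, and
a pair is $(k,\bar k)=(1,1)$. Define
\begin{equation}
x_k=t_\sigma\big[n_\sigma+\tfrac12+(k+\tfrac12)q_\sigma\big].
\end{equation}
The hop $(k_i,k_j)\to(k_i-1,k_j+1)$ of species $\sigma$ then has
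\begin{equation}
\text{amplitude}\ \ -\sqrt{x_{k_i-1}\,x_{k_j}},\qquad
\text{energy cost}\ \ U(k_j-k_i+1)-u(\bar k_j-\bar k_i).
\label{eqn:rule}
\end{equation}
All entries below follow from this rule. We abbreviate
\begin{equation}
x=x_0,\quad s=x+\bar x,\quad v=x\,x_{-1},\quad y=x_1x_{-1},\quad w=2U-u,\quad
\zeta=v\bar v\Big(\frac1U+\frac1{\bar U}\Big)^2 .
\end{equation}
Terms with a vanishing numerator describe impossible processes and are
dropped. The remaining denominators are positive.

\subsection{Ground-State Energies}
\label{sec:en}

On a bond that contains the pair, one hop either breaks the pair, at cost $u$,
or adds a further deviation to its site, at cost $w$. On any other bond it
costs $U$. The corresponding sums are
\begin{equation}
F_m=\frac{s^2}{u^m}+\sum_\sigma\frac{y}{w^m},\qquad
G_m=2\sum_\sigma\frac{v}{U^m},\qquad m=1,2,
\end{equation}
and the second-order energy of the bond is $-F_1$ or $-G_1$.

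Let $\Pi$ project on the configurations in which every site is low. For either
state in Eq.~(\ref{eqn:wf}), the fourth-order energy obeys
\begin{equation}
\langle\Psi|\Psi\rangle E^{(4)}=-\sum_{\alpha}\frac{\mathcal A_\alpha^2}{E_\alpha}
+\langle\Psi|TH_0^{-1}T\,\Pi\,TH_0^{-2}T|\Psi\rangle,\qquad
\mathcal A_\alpha=\langle\alpha|TH_0^{-1}T|\Psi\rangle,
\label{eqn:RS}
\end{equation}
where the middle state $\alpha$ runs over configurations with $H_0$-energy
$E_\alpha>0$. We sort the terms by the set of bonds that they use, as in
linked-cluster expansions~\cite{gelfand96}. For two disjoint bonds the energy
denominators add, and the two parts of Eq.~(\ref{eqn:RS}) cancel. By the parity
argument above, each bond of a cluster without loops is used an even number of
times. This leaves a single bond, a chain of two bonds, and a plaquette.

Let $W_m^{\rm Mott}$ and $W_m^{\rm def}$ be the terms of Eq.~(\ref{eqn:RS})
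that use every bond of the $m$-site cluster, evaluated on that cluster. On the
full lattice, the cluster contributes $W_m^{\rm def}+(M-m)W_m^{\rm Mott}$ to
$ME^{(4)}$ for the defect state. Counting the clusters, we obtain
\begin{align}
e_0={}&-\frac z2G_1+\frac z2W_2^{\rm Mott}+\frac{z(z-1)}2W_3^{\rm Mott}
+\frac{z(z-2)}8W_4^{\rm Mott}+O(t^6),
\label{eqn:e0}\\
\varepsilon={}&-z(F_1-G_1)+\frac z2\big(W_2^{\rm def}-2W_2^{\rm Mott}\big)
+\frac{z(z-1)}2\big(W_3^{\rm def}-3W_3^{\rm Mott}\big)\nonumber\\
&+\frac{z(z-2)}8\big(W_4^{\rm def}-4W_4^{\rm Mott}\big)+O(t^6).
\label{eqn:eps}
\end{align}
For $\bm q=\pm(1,1)$, the first term of Eq.~(\ref{eqn:eps}) is the third-order
result of Ref.~\cite{iskin10}.

\begin{table}[htb]
\caption{\label{table:middle}
Middle states of the bond and the chain, written as $(k,\bar k)$ on successive
sites. Each $S$ is the sum of ${\rm (number)}\times\mathcal A^2/E$ over its
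rows and over $\sigma=\ua,\da$. The numbers include mirror images. The row
marked $*$ contains only the interference between two hops on the left bond
and two hops on the right bond.}
\begin{tabular}{c|l|c|l|l}
\hline\hline
Sum & Middle state & Number & $\mathcal A^2$ & $E$\\
\hline
$S_2^{\rm Mott}$
& $(2,0)(-2,0)$ & 2 & $v\,x_1x_{-2}/U^2$ & $4U$\\
& $(1,1)(-1,-1)$ & 1 & $\zeta$ & $U+\bar U-2u$\\
& $(1,-1)(-1,1)$ & 1 & $\zeta$ & $U+\bar U+2u$\\
\hline
$S_2^{\rm def}$
& $(3,1)(-2,0)$ & 2 & $y\,x_2x_{-2}/w^2$ & $6U-2u$\\
& $(2,0)(-1,1)$ & 2 & $y(s/u+\bar x/w)^2$ & $2U+2u$\\
& $(2,2)(-1,-1)$ & 1 & $y\bar y(1/w+1/\bar w)^2$ & $2U+2\bar U-4u$\\
\hline
$S_3^{\rm Mott}$
& $(1,0)(-2,0)(1,0)$ & 1 & $4v\,x\,x_{-2}/U^2$ & $3U$\\
& $(-1,0)(2,0)(-1,0)$ & 1 & $4vy/U^2$ & $3U$\\
& $(1,0)(0,0)(-1,0)$ & 2 & $v(x+x_{-1})^2/U^2$ & $U$\\
& $\pm[(1,0)(-1,-1)(0,1)]$ & 2 & $\zeta$ & $U+\bar U-u$\\
& $\pm[(1,0)(-1,1)(0,-1)]$ & 2 & $\zeta$ & $U+\bar U+u$\\
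\hline
$S_3^{\rm def}$
& $(1,0)(-1,1)(1,0)$ & 1 & $4v(s/u+\bar x/U)^2$ & $U+2u$\\
& $(1,0)(0,0)(0,1)$ & 1 & $(s^2/u+v/U+\bar v/\bar U)^2$ & $u$\\
& $(1,0)(1,1)(-1,0)$ & 2 & $v(s/u+\bar x/U+x_1/w)^2$ & $U$\\
& $(0,1)(2,0)(-1,0)$ & 2 & $y(s/u+\bar x/w+x/U)^2$ & $2U+u$\\
& $(-1,0)(3,1)(-1,0)$ & 1 & $4y\,x_{-1}x_2/w^2$ & $5U-2u$\\
& $(-1,0)(2,2)(0,-1)$ & 1 & $y\bar y(1/w+1/\bar w)^2$ & $2U+2\bar U-3u$\\
& $(2,1)(-2,0)(1,0)$ & 2 & $y\,x\,x_{-2}(1/w+1/U)^2$ & $4U-u$\\
& $(2,1)(-1,-1)(0,1)$ & 2 & $y\bar v(1/w+1/\bar U)^2$ & $2U+\bar U-2u$\\
& $(2,1)(0,0)(-1,0)$ & 2 & $y(x_{-1}/w+x/U)^2$ & $w$\\
& $(2,1)(-1,1)(0,-1)$ & 2 & $y\bar v(1/w+1/\bar U)^2$ & $2U+\bar U$\\
& $(1,1)(-1,-1)(1,1)\ *$ & 1 & $\zeta$ & $U+\bar U-2u$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{table:middle} lists the middle states of the bond and the chain.
After one hop on each bond of the chain, an end site is in $(1,0)$, $(-1,0)$
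or $(2,1)$ for one of the species, and at most one end is of the last type.
This gives the ten unmarked rows of $S_3^{\rm def}$.

As an example, consider the third of these rows. If the pair starts at the
center, the two orders of the hops give $\sqrt v\,x/u$ and $\sqrt v\,x_1/w$.
If it starts at the left end, they give $\sqrt v\,\bar x/u$ and
$\sqrt v\,\bar x/U$. The sum of the four is the listed amplitude. Including
the last term of Eq.~(\ref{eqn:RS}), we find
\begin{align}
W_2^{\rm Mott}&=G_1G_2-S_2^{\rm Mott},&
W_2^{\rm def}&=2F_1F_2-S_2^{\rm def},\nonumber\\
W_3^{\rm Mott}&=2G_1G_2-S_3^{\rm Mott},&
W_3^{\rm def}&=2(F_1F_2+F_1G_2+F_2G_1)-S_3^{\rm def}.
\label{eqn:W23}
\end{align}

On the plaquette every bond is used once, and the last term of
Eq.~(\ref{eqn:RS}) is absent. Either one species circulates, in one of two
directions, or the two constituents of the pair reach another corner along
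opposite routes. Since the pair has four starting points,
\begin{equation}
W_4^{\rm Mott}=-2\sum_\sigma P_0,\qquad
W_4^{\rm def}=-8\sum_\sigma(P_1+P_2+P_3),
\label{eqn:W4}
\end{equation}
where the sums over the 24 time orderings, grouped by middle state, are
\begin{align}
P_0={}&\frac{4v}{U^3}\big[(x+x_{-1})^2+v\big],\\
P_1={}&\frac{x^2}{u}\Big(\frac xu+\frac{x_{-1}}U\Big)^2
+\frac yw\Big(\frac xU+\frac{x_{-1}}w\Big)^2
+\frac{2v(x+x_{-1})}{U^2}\Big(\frac xu+\frac{x_1}w\Big)
+\frac{vx^2(U+u)}{U^2u^2}+\frac{vy(U+w)}{U^2w^2},\\
P_2={}&2x\bar x\Big[\frac{2x}{u^2}\Big(\frac xu+\frac{x_{-1}}U\Big)
+\frac{v(U+u)}{U^2u^2}+\frac{x_{-1}(x+x_{-1})(U+u)}{U^3u}\Big],\\
P_3={}&\frac1u\Big(\frac{x^2}u+\frac vU\Big)
\Big(\frac{\bar x^2}u+\frac{\bar v}{\bar U}\Big)
+\frac{2x^2\bar x^2}{u^3}+\frac{v\bar x^2(U+u)}{U^2u^2}
+\frac{\zeta}{2(U+\bar U-u)}.
\label{eqn:P3}
\end{align}
To identify the terms, number the hops of each species along its route,
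starting from the pair. The quantities $P_0$ and $P_1$ describe circulation
without and with a pair. The terms of $P_1$ have completed hops $\{1,2\}$,
$\{3,4\}$, $\{2,3\}$ or $\{1,4\}$, $\{1,3\}$ and $\{2,4\}$ in the middle
state. In $P_2$ the pair moves to an adjacent corner and $\sigma$ takes the
long route. Its middle states are $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, and the
factor 2 counts their time reverses. In $P_3$ the pair crosses the diagonal,
with middle states $\{1,2\}$, $\{1,\bar1\}$, $\{2,\bar1\}$ and $\{2,\bar2\}$.
The second and fourth of these are halved because of the sum over $\sigma$.

Equations~(\ref{eqn:e0})--(\ref{eqn:P3}) are the complete fifth-order result.
Two solvable limits test it. For $\bm n=0$, the defect is a two-body bound
state. Its binding energy $E=u-\varepsilon$ solves
$1=u[E^{-1}+zs^2E^{-3}+3z(z-1)s^4E^{-5}+\cdots]$, where the coefficients count
closed walks. Hence $\varepsilon^{(4)}=-z(z-3)s^4/u^3$. In
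Eq.~(\ref{eqn:eps}) the three clusters give $z$, $0$ and $-z(z-2)$ times
$s^4/u^3$, which agrees.

For $\bm n=(0,n)$, $\bm q=(1,-1)$, $t_\ua=t_\da$ and $U=\bar U=u$, the defect
state is an SU(2) partner of the Mott state, so $\varepsilon$ must vanish.
Substitution indeed gives $F_1=G_1$ and $W_m^{\rm def}=mW_m^{\rm Mott}$ for
$m=2,3,4$ and every $n\ge1$.

\section{Exact Phase Boundaries}
\label{sec:exact}

Let $e_1$ and $\varepsilon'$ be the Mott and defect energies of the
neighboring lobe. They follow from $e_0$ and $\varepsilon$ by
$(\bm n,\bm q)\to(\bm n+\bm q,-\bm q)$, that is, by $x_k\to x_{-k}$.
Equation~(\ref{eqn:eps}) gives $\varepsilon+\varepsilon'=-2z\Gamma+O(t^4)$,
where
\begin{equation}
\Gamma=\frac{s^2}{u}+\sum_\sigma\Big(\frac yw-\frac{2x^2}U\Big).
\label{eqn:Gamma}
\end{equation}
The sign of $\Gamma$ does not depend on $t$. We prove that there are
$t_0,r,\Delta>0$, independent of $L$, such that the following statements hold
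for $0<t<t_0$ and $|\bm\delta|<r$ in every dimension.
\begin{enumerate}
\item[(I)] The series for $e_0$, $e_1$, $\varepsilon$ and $\varepsilon'$
converge, and their sums are the thermodynamic limits of these energies.
\item[(II)] If $\Gamma>0$, the lobe $\bm n$ is exactly $\xi\le\varepsilon$, and
the lobe $\bm n+\bm q$ is exactly $\xi\ge-\varepsilon'$. The densities are
continuous at both boundaries.
\item[(III)] If $\Gamma<0$, then $e(\bm\mu)=\min(e_0,e_1-\xi)$. The densities
jump from $\bm n$ to $\bm n+\bm q$ at $\xi=e_1-e_0$, where a single pair still
costs $z|\Gamma|+O(t^4)$.
\item[(IV)] Every state whose charge is not a multiple of $\bm q$ lies at least
$\Delta$ above the ground state.
\end{enumerate}
In the window $\varepsilon<\xi<-\varepsilon'$ of case (II), statement (IV) and
concavity imply that every ground-state density is $\bm n+\rho\bm q$ with
$0<\rho<1$. We call this a paired fluid, by which we mean a noninteger pair
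filling together with a gap to unpaired bosons.

Below, $C$ denotes constants that depend only on $d$, $\bm n$ and $g$. The
choice of $t_0$ also involves lower bounds on $|\Gamma|/t^2$ and
$x\bar x/(ut^2)$. All estimates are therefore uniform on compact parameter
sets where $\Gamma\ne0$.

\subsection{Decoupling Transformation}
\label{sec:decoupling}

Let $\mathcal P$ be the span of $\Omega$ and all $p_i^\dagger\Omega$. We
construct a transformation $\mathcal U$ such that
\begin{equation}
\mathcal U(H_0+T)\,\mathcal U^{-1}=H_0+\sum_XD_X,\qquad
D_X\mathcal P\subset\mathcal P,
\label{eqn:normal}
\end{equation}
where $D_X$ acts on the connected set $X$ and is exponentially small in $|X|$.
We adapt the quadratically convergent iteration that De Roeck and Sch\"utz used
to decouple a ground state~\cite{deroeck17}. Decoupling the one-particle sector
as well is familiar from flow equations~\cite{fischer10}. We give the proof in
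full because we need both sectors, and the hopping is unbounded.

\emph{Norms.} Let $\|O\|$ be the largest absolute row or column sum of $O$ in
the Fock basis. This norm is submultiplicative and bounds the operator norm.
All interaction terms below conserve charge. For such a term acting in $X$, put
$\|O\|_X=\|O(1+N_X)^{-1}\|$, which can only decrease when $X$ is enlarged. For
a family $\Phi=\{\Phi_X\}$ labeled by connected sets, define
\begin{equation}
\tn\Phi_\kappa=\max_i\sum_{X\ni i}e^{\kappa|X|}\|\Phi_X\|_X,\qquad 1\le\kappa\le2.
\label{eqn:norm}
\end{equation}
Then $\tn T_2\le C|t|$, also for complex $t$.

A commutator of terms with intersecting labels $X$ and $Y$ receives the label
$X\cup Y$, while a commutator with $H_0$ keeps its label. Since
$N_{X\cup Y}$ commutes with both terms,
$\|[K_X,\Phi_Y]\|_{X\cup Y}\le2\|K_X\|\|\Phi_Y\|_Y$. Summing over the common
site costs a factor $|X|$ or $|Y|$, which is absorbed by lowering $\kappa$.
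Lowering it $m$ times by $\theta/m$ gives
\begin{equation}
\tn{{\rm ad}_K^m\Phi}_{\kappa-\theta}\le m!
\Big(\frac C\theta\max_i\sum_{X\ni i}e^{\kappa|X|}\|K_X\|\Big)^m\tn\Phi_\kappa .
\label{eqn:ad}
\end{equation}

\emph{Terms to be removed.} For a configuration $\alpha$, let
$c_\alpha^\dagger=\prod_i|\alpha_i\rangle\langle\bm n|_i$, where the product
runs over its support $\{i:\alpha_i\ne\bm n\}$. These operators commute with
each other. For an operator $O$ acting in $X$, define
\begin{equation}
\mathcal RO=\sum_{\alpha\notin\mathcal P}\langle\alpha|O|\Omega\rangle\,c_\alpha^\dagger
+\sum_{i}\sum_{\alpha\notin\mathcal P}
\langle\alpha|[O,p_i^\dagger]|\Omega\rangle\,c_\alpha^\dagger p_i .
\label{eqn:R}
\end{equation}
This also acts in $X$, and $\alpha$ has charge $0$ in the first sum and $\bm q$
in the second. Applying $O-\mathcal RO$ to $\Omega$ and to
$p_i^\dagger\Omega$ shows that it preserves $\mathcal P$. It follows that
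$\mathcal RO=0$ exactly when $O$ preserves $\mathcal P$. Each monomial $a$ in
Eq.~(\ref{eqn:R}) obeys $\mathcal Ra=a$ and $[H_0,a]=E_\alpha a$. Its transpose
annihilates $\mathcal P$, because the support of $\alpha$ has at least two
sites.

Let $\ell_i=|k_{i,\ua}|+|k_{i,\da}|$. Every $\alpha$ in Eq.~(\ref{eqn:R}) has a
high site. Its charge also limits the number of pair sites to
$1+\sum_{i\,{\rm high}}\ell_i$. If $S$ is the support of the monomial, we
therefore have
\begin{equation}
\sum_{j\in S}\big[1+\ell_j(\alpha)\big]\le CE_\alpha .
\label{eqn:denominator}
\end{equation}
This bound is what allows an expansion at the degenerate point $\bm\mu^0$.

For a combination $A_X$ of such monomials, let $|A_X|$ be the sum of the
absolute values of the coefficients, and define $|A|_\kappa$ from it as in
Eq.~(\ref{eqn:norm}). Then $\|A_X\|\le|A_X|$ and
$|\mathcal RO|\le C|X|^2\|O\|_X$. Let $\mathcal E$ multiply each monomial by
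its $E_\alpha$.

\emph{One step.} Suppose the Hamiltonian is $H_0+D+V$, where all terms are
symmetric matrices and each $D_Y$ preserves $\mathcal P$. Suppose also that
\begin{equation}
\omega_\kappa(D)\equiv\max_i\sum_{Y\ni i}|Y|^3e^{\kappa|Y|}\|D_Y\|_Y
\end{equation}
is small. We seek $K=A-A^{\rm T}$ such that every term of $V'=V+[K,H_0+D]$
preserves $\mathcal P$. Since $[A^{\rm T},H_0+D]$ annihilates $\mathcal P$, the
condition is
\begin{equation}
\mathcal EA=\mathcal RV+\mathcal R[A,D],
\label{eqn:homological}
\end{equation}
to be satisfied label by label.

Consider $a=c_\alpha^\dagger p_i$, and $Y$ intersecting its support $S$. The
double commutator $[[a,D_Y],p_j^\dagger]$ vanishes unless $j\in Y\cup\{i\}$. In
each remaining term of $\mathcal R[a,D_Y]$, the operator $D_Y$ acts on a single
configuration with at most $C|Y|+\sum_{j\in Y}\ell_j(\alpha)$ bosons in $Y$.
The same is true for $a=c_\alpha^\dagger$, and thus
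\begin{equation}
|\mathcal R[a,D_Y]|\le C|Y|^2\|D_Y\|_Y\sum_{j\in Y\cap S}\big[1+\ell_j(\alpha)\big].
\end{equation}
The fixed site in the norm lies in the label of $a$ or in $Y$. In the first
case we sum over $j\in S$ and $Y\ni j$. In the second we sum over $j\in Y$ and
the labels containing $j$, which costs one more factor $|Y|$. Using
Eq.~(\ref{eqn:denominator}) in both cases, we get
\begin{equation}
|\mathcal R[A,D]|_\kappa\le C\omega_\kappa(D)\,|\mathcal EA|_\kappa .
\end{equation}
For $C\omega_\kappa(D)\le1/2$, Eq.~(\ref{eqn:homological}) is therefore solved
by a geometric series. With $f=\tn V_\kappa$, both $|A|_{\kappa-\theta}$ and
$|\mathcal EA|_{\kappa-\theta}$ are at most $C\theta^{-2}f$.

Conjugation by $e^K$ now replaces $D$ by $D+V'$, and $V$ by
\begin{equation}
V_{\rm new}=\sum_{m\ge1}{\rm ad}_K^m\Big[\frac V{m!}+\frac{V'-V}{(m+1)!}\Big].
\end{equation}
Provided that $C\theta^{-3}f\le1/2$, Eq.~(\ref{eqn:ad}) gives
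\begin{equation}
\tn{V'}_{\kappa-2\theta}\le C\theta^{-3}f,\qquad
\omega_{\kappa-3\theta}(V')\le C\theta^{-6}f,\qquad
\tn{V_{\rm new}}_{\kappa-3\theta}\le C\theta^{-6}f^2 .
\label{eqn:step}
\end{equation}

\emph{Iteration.} Let $\Pi_X$ project on the states that are low throughout
$X$. We begin with one local Schrieffer-Wolff step~\cite{datta96}, generated by
$\sum_{\langle ij\rangle}(h_i+h_j)^{-1}T_{ij}\Pi_{ij}$ minus its transpose.
Since $\Pi_{ij}T_{ij}\Pi_{ij}=0$, it leaves the first-order term
\begin{equation}
D^{(1)}_{ij}=(1-\Pi_{ij})T_{ij}(1-\Pi_{ij}),
\label{eqn:D1}
\end{equation}
and a remainder $V$ with $f_1=\tn V_2\le C|t|^2$.

We then repeat the step above with $\theta_j=2^{-j}/3$, $j\ge1$, so that
$\kappa$ decreases from 2 to 1. Equation~(\ref{eqn:step}) gives
$f_{j+1}\le C\,64^jf_j^2$. For small $|t|$, induction yields
$f_j\le128^{1-j}f_1$ and $\omega_\kappa(D)\le C|t|$, so both smallness
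conditions persist. The generators are summable, and the transformations
converge in each finite-dimensional charge sector.

This proves Eq.~(\ref{eqn:normal}) with $\tn D_1\le C|t|$, where $D$ is
analytic in a complex disk independent of $L$. The transformation conserves
charge, commutes with translations, and is unitary for real $t$.

By Cauchy's estimate, $D=D^{(1)}+D^{(2)}+O(t^3)$ in the norm $\tn\cdot_1$. All
generators after the first are $O(t^2)$. They change $D^{(2)}$ only by a
commutator with $H_0$, which has no matrix element between low states. Two hops
on different bonds cannot connect low states either. Hence
$\Pi_XD_X^{(2)}\Pi_X$ vanishes unless $X$ is a bond. On a bond it equals
$-\Pi_{ij}T_{ij}(h_i+h_j)^{-1}T_{ij}\Pi_{ij}$, which acts on the low states as
\begin{equation}
-G_1-(F_1-G_1)(\nu_i+\nu_j)+JB_{ij}+2(\Gamma-J)\nu_i\nu_j,
\label{eqn:xxz}
\end{equation}
with $J=2x\bar x/u$ and $B_{ij}=(p_i-p_j)^\dagger(p_i-p_j)$. This is the known
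second-order XXZ description~\cite{kuklov03,altman03,kuklov04}, and $\Gamma=0$
is its isotropic ferromagnetic point. We must show that all higher-order terms
together cannot change its conclusions.

\emph{Two insulators.} The construction also works when $\mathcal P$ is
replaced by the span of $\Omega$ and
$\Omega'=\bigotimes_i|\bm n+\bm q\rangle_i$. In that case $\mathcal R$ consists
of the first sum in Eq.~(\ref{eqn:R}) and its analog built on $\Omega'$. A
monomial built on one reference state annihilates the other, and so does its
transpose, because $\alpha$ contains a high site. Thus
Eq.~(\ref{eqn:homological}) separates into two equations of the type just
solved. Equations~(\ref{eqn:step})--(\ref{eqn:xxz}) are unchanged.

\subsection{States with Many Defects}
\label{sec:many}

We use the first version of Eq.~(\ref{eqn:normal}) to prove (I) and (II).
Define $d_X$ and $\varepsilon_{X,i}$ by $D_X\Omega=d_X\Omega$ and
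$(D_X-d_X)\sum_{i\in X}p_i^\dagger\Omega
=\sum_{i\in X}\varepsilon_{X,i}\,p_i^\dagger\Omega$. Then
\begin{equation}
D_X=d_X+\sum_{i\in X}\varepsilon_{X,i}\nu_i+\Xi_X,\qquad
\|\Xi_X\|_X\le C|X|^2\|D_X\|_X .
\label{eqn:Xi}
\end{equation}
On the Hilbert space of $X$, the operator $\Xi_X$ has the two null vectors
$\Omega$ and $\sum_{i\in X}p_i^\dagger\Omega$. The decomposition is linear, so
it also holds order by order.

It follows that the states in Eq.~(\ref{eqn:wf}) are exact eigenstates of
Eq.~(\ref{eqn:normal}). Their energies are $Me_{0,L}=\sum_Xd_X$ and
$Me_{0,L}+\varepsilon_L$, where $\varepsilon_L=\sum_{X\ni i}\varepsilon_{X,i}$.
The term $D_X$ is built only from terms labeled by subsets of $X$, so it does
not depend on $L$ when $|X|<L$. Hence $e_{0,L}$ and $\varepsilon_L$ converge
exponentially fast in $L$, uniformly on the complex disk. Their limits are
analytic, and their Taylor coefficients are those of Sec.~\ref{sec:sce}. The
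same holds for the neighboring lobe, which proves (I).

Now let $\Gamma>0$, and let $\Pi_X'$ project on the low states of $X$ that are
orthogonal to the two null vectors. The key inequality is
\begin{equation}
\Pi_X'\le\sum_{\{i,j\}\subset X}B_{ij}
\le|X|^3\sum_{\langle ij\rangle\subset X}B_{ij}.
\label{eqn:key}
\end{equation}
The middle operator runs over all pairs of sites, and conserves the numbers of
pair sites and of high sites. On one-pair states it is the Laplacian of a
complete graph, equal to $|X|$ off the uniform vector. On states with two or
more pairs we use $B_{ij}\ge2\nu_i\nu_j$. This proves the first inequality. For
the second, write $p_i-p_j$ as a telescoping sum along a path in $X$ and apply
the Cauchy-Schwarz inequality, as in the comparison method for Markov
chains~\cite{diaconis93}.

We bound $\Xi_X$ block by block.
\begin{itemize}
\item By Eq.~(\ref{eqn:xxz}) and $B_{ij}\ge2\nu_i\nu_j$, the second-order low
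block on a bond is at least
$\gamma B_{ij}\Pi_{ij}\ge\gamma B_{ij}-2\gamma(1-\Pi_{ij})$. Here
$\gamma=\min(J,\Gamma)$ is a positive multiple of $t^2$. The rest of the low
block is $O(t^3)$ and acts only within the range of $\Pi_X'$.
\item The block $O=(1-\Pi_X)\Xi_X\Pi_X$ obeys $O=O\Pi_X'$, and is of order
$t^2$ by Eq.~(\ref{eqn:D1}). We use
$O+O^\dagger\ge-\|O\|\,[t\Pi_X'+t^{-1}(1-\Pi_X)]$.
\item The high block is at least $-\|\Xi_X\|_X(1+N_X)(1-\Pi_X)$, which is of
order $t$. Also $(1+N_X)(1-\Pi_X)\le C|X|\sum_{i\in X}h_i$.
\end{itemize}
These orders hold in the norm $\tn\cdot_1$ up to powers of $|X|$, which the
exponential weight absorbs. Summing over $X$ with Eq.~(\ref{eqn:key}) gives
$\sum_X\Xi_X\ge(\gamma-Ct^3)\sum_{\langle ij\rangle}B_{ij}-CtH_0$. In addition,
$|\bm\delta\cdot\bm Q-\xi\sum_i\nu_i|\le C|\bm\delta|H_0$. For small $t_0$ and
$r$ we conclude that
\begin{equation}
\mathcal UH\mathcal U^{-1}\ge Me_{0,L}+(\varepsilon_L-\xi)\sum_i\nu_i
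+\frac\gamma2\sum_{\langle ij\rangle}B_{ij}+\frac12H_0 .
\label{eqn:main}
\end{equation}
This holds for all particle numbers, and the coefficient of $\sum_i\nu_i$
contains no error term. It shows that $e(\bm\mu)=e_0$ whenever
$\xi\le\varepsilon$.

For the converse, take the trial state
$\bigotimes_i(\sqrt{1-\rho}\,|\bm n\rangle+\sqrt\rho\,|\bm n+\bm q\rangle)$
for $\mathcal UH\mathcal U^{-1}$. Its components with zero or one pair in $X$
are null vectors of $\Xi_X$, and the rest has weight at most $|X|^2\rho^2$.
Therefore
\begin{equation}
e(\bm\mu)\le e_0+(\varepsilon-\xi)\rho+C\rho^2,
\end{equation}
and $e(\bm\mu)<e_0$ when $\xi>\varepsilon$. Now $\bm n$ is a ground-state
density exactly where the concave function $e$ attains its maximum $e_0$. Thus
the lobe is $\xi\le\varepsilon$.

To prove continuity, let $\bm\mu$ be within a distance $\varrho$ of a boundary
point. As $L\to\infty$, Eq.~(\ref{eqn:main}) bounds the ground-state averages
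of $H_0/M$ and $\gamma\sum_{\langle ij\rangle}B_{ij}/M$ by $C\varrho$. In a box
$X$ we have $\sum_{i\in X}\nu_i\le1+\sum_{\{i,j\}\subset X}B_{ij}$. Using
Eq.~(\ref{eqn:key}) and averaging over translations, we obtain
\begin{equation}
\limsup_{L\to\infty}\frac{|\langle\bm Q\rangle|}M
\le C\Big(\frac1{|X|}+\frac{|X|^3\varrho}\gamma+\varrho\Big).
\end{equation}
This bounds the slopes of $e$ near the boundary point. Letting $\varrho\to0$
and then $|X|\to\infty$ shows that they tend to zero. Exchanging the two lobes
leaves $\Gamma$ unchanged, and completes the proof of (II).

For $\Gamma<0$ we use the second version of Eq.~(\ref{eqn:normal}), in which
$D_X\Omega=d_X\Omega$ and $D_X\Omega'=d_X'\Omega'$. We now set
$\varepsilon_{X,i}=(d_X'-d_X)/|X|$ in Eq.~(\ref{eqn:Xi}), so that the null
vectors are $\Omega$ and $\Omega'$. Every other low configuration of the
connected set $X$ contains a domain wall, and hence
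$\Pi_X'\le\sum_{\langle ij\rangle\subset X}(\nu_i-\nu_j)^2$. By
Eq.~(\ref{eqn:xxz}), the second-order part of $\Xi_{ij}$ has eigenvalues
$|\Gamma|$ and $|\Gamma|+2J$ on the two domain-wall states.

The same three block estimates then give Eq.~(\ref{eqn:main}) with
$\gamma=|\Gamma|$, $B_{ij}\to(\nu_i-\nu_j)^2$ and
$\varepsilon_L\to e_{1,L}-e_{0,L}$. Since $0\le\sum_i\nu_i\le M$, the ground-state
energy is at least $M\min(e_{0,L},e_{1,L}-\xi)$, and $\Omega$ or $\Omega'$
attains this value. Finally, Eqs.~(\ref{eqn:e0}) and~(\ref{eqn:eps}) give
$\varepsilon-(e_1-e_0)=-z\Gamma+O(t^4)$. This proves (III).

\subsection{Pairing Gap}
\label{sec:gap}

Between the lobes the pairs may be gapless, so (IV) needs a different argument.
We use the fact that an unpaired boson must wind around the imaginary-time
circle. Peierls arguments based on this idea were given for hardcore bosons in
a staggered potential~\cite{aizenman04}, and recently for the Fermi-Hubbard
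model~\cite{grover26}. The version below allows unbounded occupations.

Let $E_0$ be the ground-state energy of $H$. Mark $m'$ sites, and define
$\widetilde H$ by halving $h_i$ on each marked site and multiplying each
$T_{ij}$ by $R>1$ once for each marked endpoint. In a ground state of
$\widetilde H$, choose the site where $\langle h_i\rangle$ takes its largest
value $h_*$. Resetting this site to $|\bm n\rangle$ cannot lower the energy.
Since $|\langle T_{ij}\rangle|\le t\langle N_i+N_j\rangle\le Ct(1+h_*)$, we get
$h_*/2\le CR^2(t+r)(1+h_*)$. For small $t+r$ this means $h_*\le CR^2(t+r)$.
Using the same state as a trial state for $H$ then gives
\begin{equation}
\widetilde H\ge E_0-CR^2(t+r)\,m'.
\label{eqn:tilt}
\end{equation}

Fix a charge sector with $Z\equiv\sum_i(k_{i,\ua}-k_{i,\da})\ne0$, and let
$\mathcal N$ be its dimension. The Dyson series writes
${\rm Tr}\,e^{-m\tau H}$ in this sector as a sum over hopping histories with
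positive weights. Divide time into $m$ slabs of length $\tau$. Call a cell,
consisting of a site and a slab, bad if a hop touches it or if the site is high
during the slab.

Consider a cluster of bad cells, connected through neighbors in space or time.
Its contribution to $Z$ is constant in time. Indeed, a hop involves two cells
of the same cluster, and a site joins or leaves the cluster only in a low
state. A cluster that misses a slab therefore contributes nothing. Since
$Z\ne0$, some cluster meets all slabs, and it contains a connected set of $m$
bad cells that meets the first slab. There are at most $Mc_d^m$ such sets,
where $c_d>1$ depends only on $d$.

Choose $R=4c_d$, and fix $\tau$ by $e^{g\tau/2}=R$. For a given set of $m$
cells, replace $H$ in each slab by the $\widetilde H$ that marks the cells of
the set. This decreases no weight. It multiplies the weight by at least $R^m$
when all $m$ cells are bad, because a bad cell either contains a hop or is high
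throughout. Equation~(\ref{eqn:tilt}) then yields
\begin{equation}
{\rm Tr}\,e^{-m\tau H}\le M\mathcal N e^{-m\tau E_0}
\Big[\frac{c_d}{R}\,e^{CR^2(t+r)\tau}\Big]^m
\le M\mathcal N e^{-m\tau E_0}\,2^{-m}
\end{equation}
for small $t+r$. Taking $m\to\infty$ at fixed $L$ proves (IV) with
$\Delta=(\ln2)/\tau$.

\section{Phase Diagrams}
\label{sec:diagrams}

\subsection{Re-entrant Transition}
\label{sec:reentrant}

Consider the symmetric mixture with $t_\sigma=t$, $\mu_\sigma=\mu$,
$U_{\sigma\sigma}=1$ and $U_{\ua\da}=-u$, where $0<u<1$. The fillings
$(n-1,n-1)$ and $(n,n)$ are the only onsite minimizers at
$2\mu^0=2(n-1)-(2n-1)u$. There
\begin{equation}
\Gamma=\Big[4n^2\Big(\frac1u-1\Big)+\frac{2(n^2-1)}{2-u}\Big]t^2>0,
\end{equation}
so (II) applies to both edges of every lobe.

For the lower edge of the first lobe, $\bm n=(1,1)$ and $\bm q=(-1,-1)$. Then
$x=t$, $x_{-1}=2t$, $x_{-2}=3t$ and $x_1=0$. The edge lies at
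$2\mu=-u-\varepsilon$, and Eq.~(\ref{eqn:eps}) becomes
\begin{align}
\frac\varepsilon z={}&\Big(8-\frac4u\Big)t^2
+\bigg\{\frac{16}{u^3}-64+\frac{32}{1-u^2}
-(z-1)\Big[\frac{48}{u^2}-\frac{32}u+64+\frac{72}{1+2u}+\frac8{1-u}
-\frac{384}{4-u^2}\Big]\nonumber\\
&-(z-2)\Big[\frac{16}{u^3}+\frac{48}{u^2}+\frac{80}u-152+\frac{16}{2-u}\Big]
\bigg\}t^4+O(t^6).
\label{eqn:first}
\end{align}
At $u=1/2$ the quadratic term vanishes, and
\begin{equation}
\varepsilon=-z\beta t^4+O(t^6),\qquad \beta=\frac{7204z-13884}{15}.
\label{eqn:beta}
\end{equation}
The number $\beta$ is positive in every dimension. It equals $524/15$,
$14932/15$ and $1956$ for $d=1$, 2 and 3. Consequently, the first lobe
initially expands beyond its atomic edge if and only if $u>1/2$.

Just above this threshold, the quartic term turns the edge back while $t$ is
still inside the region of convergence. To see this, fix $0<\phi<1$ and set
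\begin{equation}
u=\frac12+\eta,\qquad 2\mu=-u-\frac{64z\phi}{\beta}\eta^2,
\end{equation}
with $\eta>0$ small, so that $\xi=64z\phi\eta^2/\beta$. Write
$t^2=\eta\lambda$ with $0\le\lambda\le32/\beta$. Since $t_0$ is uniform near
$u=1/2$, this whole range has $t<t_0$. By (I),
$\varepsilon=z\eta^2[16\lambda-\beta\lambda^2+O(\eta)]$, with the same error
for the $\lambda$ derivative. The equation $\varepsilon=\xi$ thus has exactly
two solutions in the range,
\begin{equation}
t_\pm^2=\frac{8\eta}\beta\big(1\pm\sqrt{1-\phi}\big)+O(\eta^2).
\label{eqn:tpm}
\end{equation}
The neighboring lobe is the vacuum, for which $-\varepsilon'=4zt^2/u+O(t^4)$.
It ends much earlier, at $t_{\rm v}^2=8\phi\eta^2/\beta+O(\eta^3)$.

Statements (II) and (IV) now show that increasing $t$ at this fixed $\mu$
produces the sequence
\begin{equation}
\text{vacuum}\ \xrightarrow{\ t_{\rm v}\ }\ \text{paired fluid}\
\xrightarrow{\ t_-\ }\ \text{Mott insulator}\
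\xrightarrow{\ t_+\ }\ \text{paired fluid}
\end{equation}
in every dimension, with continuous densities at all three transitions. The
last one is absent from the third-order lower edge.

\subsection{Unequal Hoppings}
\label{sec:unequal}

Now let $U_{\sigma\sigma}=U$ and $U_{\ua\da}=-u$, but $t_\ua\ne t_\da$.
Between the vacuum and the first lobe, Eq.~(\ref{eqn:Gamma}) gives
\begin{equation}
\Gamma<0\quad\Longleftrightarrow\quad
\frac uU>\frac{(t_\ua+t_\da)^2}{2(t_\ua^2+t_\da^2)}.
\end{equation}
For every $U/2<u<U$, this holds once the hoppings differ enough. At $u=0.85U$,
the attraction used in Ref.~\cite{iskin10}, a ratio $t_\da/t_\ua\le0.4$ is
sufficient. By (III), the paired fluid is then absent at small $t$, and the
vacuum borders the Mott insulator along
\begin{equation}
\mu_\ua+\mu_\da=-u+e_0\big|_{\bm n=(1,1)}
=-u-\frac{2z(t_\ua^2+t_\da^2)}U+O(t^4).
\end{equation}
Equation~(\ref{eqn:e0}) gives this line through fifth order. The two-hole
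formula misses it by $z|\Gamma|$, which is already of second order. Thus
unequal hoppings can change the attractive phase diagram qualitatively,
contrary to the expectation in Ref.~\cite{iskin10}. The case $u=0.95U$ with
hopping ratio $0.01$, considered in Ref.~\cite{iskin10mf}, is also in this
first-order regime.

\section{Conclusions}
\label{sec:conclusions}

We obtained the paired and counterflow boundaries of the Mott lobes of the
two-species BH model through fifth order in the hoppings, for general fillings,
interactions and dimension. At small hopping, the full defect series converges.
It is the exact boundary when $\Gamma>0$, and gives way to a direct first-order
transition when $\Gamma<0$. Combining the new coefficient with these
statements, we proved the re-entrant transition of the symmetric mixture near
$U_{\ua\da}=-U/2$ and found both transition points.

Several problems remain. We have not estimated $t_0$ numerically, and our proof
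does not reach the tips of the lobes. We established the pairing gap and the
noninteger filling between the lobes, but not superfluid order. The
single-particle branches and the borderline case $\Gamma=0$ were not treated.
The latter calls for the fourth-order interaction between two pairs, which
could be calculated with the clusters of Sec.~\ref{sec:en}.

\end{document}
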